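\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cu}{{\cal U}}
\newcommand{\ce}{{\cal E}}
\newcommand{\ca}{{\cal A}}
\newcommand{\co}{{\cal O}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{The Hermitian--Einstein Metric on the Poincar\'e Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let
$\cu_\xi$ be the Poincar\'e bundle on $C\times M_\xi$, where $M_\xi$
parametrises stable bundles of rank $n\ge2$ with a fixed determinant of
degree prime to $n$. Balaji, Brambila Paz and Newstead expected the
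Hermitian--Einstein metric of $\cu_\xi$ to restrict to the
Hermitian--Einstein metrics along the two factors. It is shown that this
fails for every product metric on $C\times M_\xi$. The families of stable
bundles for which it holds are determined: they all come from line bundles
moving on an \'etale cover of $C$. The true metric is described to all
orders as either factor shrinks.
\end{abstract}

\section*{Introduction}

A stable bundle carries a canonical Hermitian metric. Once a naturally
occurring bundle is known to be stable, one would like to identify this
metric.

Let $C$ be a smooth complex projective curve of genus $g\ge 2$. Fix coprime
integers $n\ge2$ and $d$, and a line bundle $\xi$ of degree $d$. Write
$M_\xi$ for the moduli space of stable bundles of rank $n$ and determinant
$\xi$, and $\cu_\xi$ for a Poincar\'e bundle on $C\times M_\xi$. Balaji,
Brambila Paz and Newstead [BBN] proved that $\cu_\xi$ is stable for every
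polarisation, so that it has a Hermitian--Einstein metric by [D, UY]. In
[BBN, Remark 1.7], which is phrased for the moduli space $M$ with varying
determinant, they asked for a description of the metric. They also suggested
that it should restrict to the canonical metric along each factor.

If so, it would be the metric $h_0$ obtained by putting together the
Narasimhan--Seshadri metrics [NS] of the individual bundles. This is what
happens in rank one. The preprint [X] has the stated aim of constructing a
natural Hermitian--Einstein metric on the Poincar\'e bundle, and the metric
considered there is a family of Narasimhan--Seshadri metrics. The stability
theorem itself has been extended to the restrictions to
$\{x\}\times M_\xi$ [LN], to principal bundles [BGH] and to associated
cohomology sheaves [WW]. These results are algebraic and do not identify the
metrics.

We identify two metrics on a bundle if they differ by a positive function.
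We write $F$ for the trace-free part of the curvature, and call a metric
{\it Hermitian--Einstein} if $\Lambda F=0$. (On a compact K\"ahler manifold
the trace part can always be made constant by a conformal change.) We prove
the following.

\medskip\noindent
{\bf Theorem 1.5.} Let $\omega_C$ and $\omega_M$ be any Hermitian metrics
on $C$ and $M_\xi$, and let $h$ be a Hermitian--Einstein metric on $\cu_\xi$
for $\omega_C+\omega_M$. The bundles $E$ for which $h|_{C\times\{E\}}$ is the
Narasimhan--Seshadri metric form a nowhere dense subset of $M_\xi$. The
restriction $h|_{\{x\}\times M_\xi}$ fails to be Hermitian--Einstein for $x$
in a non-empty open set. The same holds for $M$.

\medskip\noindent
{\bf Theorem 2.2.} Let $\ce$ be a holomorphic family of stable bundles on
$C$, parametrised by a connected Hermitian manifold $S$. Its
Narasimhan--Seshadri metric is Hermitian--Einstein for the product metric on
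$C\times S$ if and only if there are a finite \'etale cover $p:C'\to C$ and a
stable bundle $V$ on $C'$ such that every member of the family has the form
$p_*(V\otimes L)$, with $L\in J(C')$.

\medskip
Thus rank one accounts for all the cases in which the expectation is
correct. These theorems occupy \S1 and \S2. In \S3 we show that each half of
the expectation becomes true in a limit. Take $\omega_M$ K\"ahler, and let
$h_t$ be the Hermitian--Einstein metric for $t\omega_C+\omega_M$.

\medskip\noindent
{\bf Theorem 3.2.} As $t\to0$ there is an asymptotic expansion in $C^\infty$
$$h_t\sim h_0\exp(tu_1+t^2u_2+\cdots),\qquad u_1=\Delta^{-2}B .$$
Here $\Delta$ is the Laplacian along $C$, and $B$ is the sum of commutators
of Higgs fields given by formula (2) below. The $u_j$ are determined by a
recursion. The term $u_1$ is non-zero on $C\times\{E\}$ whenever $E$ has
infinite projective monodromy. As $t\to\infty$ there is a similar expansion
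about a different metric $h_\infty$.

\medskip
The scope of these results is limited. They concern product metrics only, and
Theorem 3.2 gives an expansion rather than a closed formula. They do not
advance the deeper problem of finding a K\"ahler--Einstein metric on $M_\xi$,
which has recently been solved in rank two [CR].

\section{Curvature of the Narasimhan--Seshadri metric}

The first two lemmas are known. We include the short proofs in order to fix
notation.

\begin{lemma}
Let $X$ be a compact K\"ahler manifold, $S$ a complex manifold, and $\ce$ a
holomorphic bundle on $X\times S$ which is stable on each $X\times\{s\}$.
There is a unique smooth metric $h_0$ on $\ce$ which is Hermitian--Einstein
on each $X\times\{s\}$.
\end{lemma}
\pf Fix a smooth metric on $\det\ce$. By [NS, D, UY], each slice has exactly
one Hermitian--Einstein metric with this determinant. The linearised equation
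on a slice is the Laplacian on trace-free Hermitian endomorphisms. This is
invertible, because a stable bundle is simple. Smooth dependence on $s$
follows from the implicit function theorem.

\medskip
Until the end of \S2 we take $X=C$ and write $E_s=\ce|_{C\times\{s\}}$. Let
$\nabla$ be the connection induced by $h_0$ on the bundle $\ad\ce$ of
trace-free endomorphisms. Along $C\times\{s\}$ it is flat, and is given by an
irreducible representation
$$\rho_s:\pi=\pi_1(C)\longrightarrow PU(n),$$
the {\it projective monodromy} of $E_s$. We denote the closure of its image by
$H_s$ and the Lie algebra of $H_s$ by $\fh_s$.

Choose local coordinates $z$ on $C$ and $s^i$ on $S$. The components of $F$
satisfy
$$[\nabla_a,\nabla_{\bar b}]=\ad F_{a\bar b},\qquad
F_{a\bar b}^*=F_{b\bar a},\qquad F_{z\bar z}=0 .$$
Put $\varphi_i=F_{z\bar\imath}$, so that $\varphi_i^*=F_{i\bar z}$.

\begin{lemma}
The form $\varphi_i\,dz$ is a holomorphic section of $\ad E_s\otimes K_C$.
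Up to sign, $\varphi_i^*\,d\bar z$ is the harmonic representative of the
trace-free part of the Kodaira--Spencer class of $\partial/\partial s^i$.
Moreover
$$\nabla_z\nabla_{\bar z}F_{i\bar\jmath}=[\varphi_j,\varphi_i^*].\eqno(1)$$
\end{lemma}
\pf (Compare [ST].) The Bianchi identity gives
$$\nabla_{\bar z}F_{z\bar\jmath}=\nabla_{\bar\jmath}F_{z\bar z}=0,\qquad
\nabla_zF_{i\bar z}=\nabla_iF_{z\bar z}=0 .$$
So $\varphi_i\,dz$ is holomorphic and $\varphi_i^*\,d\bar z$ is harmonic. The
commutator of the covariant derivatives in the directions $s^i$ and $\bar z$
measures the variation of the $\bar\partial$-operator of $E_s$. It therefore
represents the Kodaira--Spencer class. Finally, by the Bianchi identity again,
$$\nabla_z\nabla_{\bar z}F_{i\bar\jmath}
=\nabla_z\nabla_{\bar\jmath}F_{i\bar z}
=\nabla_{\bar\jmath}\nabla_zF_{i\bar z}+[F_{z\bar\jmath},F_{i\bar z}]
=[\varphi_j,\varphi_i^*].$$

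\medskip
The next lemma is the main point. It turns a pointwise identity between Higgs
fields into a condition on the monodromy. We lift to the universal cover
$\widetilde C$, a disc with coordinate $z$, and work in a flat frame. A section
of $\ad E_s\otimes K_C$ is then a holomorphic map
$\varphi:\widetilde C\to\mathfrak{sl}_n$ such that
$$\varphi(\gamma z)\,\gamma'(z)=\Ad\rho_s(\gamma)\,\varphi(z)
\qquad(\gamma\in\pi).$$

\begin{lemma}
Let $\varphi_1,\dots,\varphi_k\in H^0(C,\ad E_s\otimes K_C)$ satisfy
$\sum_i[\varphi_i,\varphi_i^*]=0$ on $C$. Then every value $\varphi_i(z)$
commutes with $\fh_s$.
\end{lemma}
\pf The function
$$(z,w)\longmapsto\sum_i[\varphi_i(z),\varphi_i(w)^*]$$
on $\widetilde C\times\widetilde C$ is holomorphic in $z$ and antiholomorphic
in $w$. It vanishes on the diagonal, so it vanishes everywhere. Evaluate it at
$(\gamma z,z)$ and cancel the factor $\gamma'(z)^{-1}$. We obtain
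$$\sum_i[\Ad(a)\varphi_i(z),\varphi_i(z)^*]=0$$
for $a=\rho_s(\gamma)$, and hence for all $a\in H_s$. Differentiating at $a=1$
gives
$$\sum_i[[Y,\varphi_i(z)],\varphi_i(z)^*]=0\qquad(Y\in\fh_s).$$
Multiply by $Y^*$ and take the trace. Since
$$\tr\big([[Y,\varphi],\varphi^*]\,Y^*\big)
=\tr\big([Y,\varphi]\,[\varphi^*,Y^*]\big)=|[Y,\varphi]|^2,$$
we find $\sum_i|[Y,\varphi_i(z)]|^2=0$, as required.

\medskip
Now give $S$ a Hermitian metric $\omega_S$, and write
$\omega_C=\sqrt{-1}\,\lambda\,dz\wedge d\bar z$. At a given $s$, choose the
coordinates so that $\omega_S=\sqrt{-1}\sum ds^i\wedge d\bar s^i$. On
$C\times\{s\}$ define
$$\Delta=-\lambda^{-1}\nabla_z\nabla_{\bar z},\qquad
B=\lambda^{-1}\sum_i[\varphi_i,\varphi_i^*].\eqno(2)$$
These do not depend on the choices. The operator $\Delta$ is invertible on
smooth sections of $\ad E_s$, since $E_s$ is stable.

\begin{proposition}
For the product metric $\omega_C+\omega_S$, the curvature of $h_0$ satisfies
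$$\sqrt{-1}\,\Lambda F=-\Delta^{-1}B .$$
Suppose that $\Lambda F$ vanishes on $C\times\{s\}$, and that the trace-free
Kodaira--Spencer map $T_sS\to H^1(C,\ad E_s)$ is surjective. Then $H_s$ is
finite.
\end{proposition}
\pf We have $\sqrt{-1}\,\Lambda F=\sum_iF_{i\bar\imath}$ on $C\times\{s\}$. The
same coordinates $s^i$ are orthonormal at every point of this slice, so the
formula follows from (1).

Under the further hypotheses $B$ vanishes on the slice, and by Lemma 1.2 the
$\varphi_i$ span $H^0(C,\ad E_s\otimes K_C)$. Let $\mathfrak c$ be the
centraliser of $\fh_s$ in $\mathfrak{sl}_n$. Both $\mathfrak c$ and its
orthogonal complement are $H_s$-invariant. The complement therefore defines a
flat direct summand $W$ of $\ad E_s$. By Lemma 1.3, $H^0(C,W\otimes K_C)=0$.
But Riemann--Roch gives
$$h^0(C,W\otimes K_C)\ge(g-1)\,{\rm rank}\,W,$$
so $W=0$. Thus $\fh_s$ is central in $\mathfrak{sl}_n$, and $\fh_s=0$.

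\begin{theorem}
Let $N$ be $M_\xi$ or $M$, and let $\omega_C$ and $\omega_N$ be Hermitian
metrics. Let $h$ be a metric on the Poincar\'e bundle over $C\times N$ which
is Hermitian--Einstein for $\omega_C+\omega_N$. Then:
\begin{enumerate}
\item[(i)] the set of $E\in N$ for which $h|_{C\times\{E\}}$ is the
Narasimhan--Seshadri metric is closed and nowhere dense;
\item[(ii)] the set of $x\in C$ for which $h|_{\{x\}\times N}$ is not
Hermitian--Einstein is open and non-empty;
\item[(iii)] $h$ is not Hermitian--Einstein for $t\omega_C+\omega_N$ for any
positive $t\ne1$.
\end{enumerate}
\end{theorem}
\pf The set in (i) is closed, being defined by the vanishing of $F_{z\bar z}$
along slices. Suppose that it contains a non-empty open set $S$. Then $h=h_0$
over $C\times S$. By Proposition 1.4, every $E\in S$ has finite projective
monodromy.

Up to conjugacy, there are only countably many homomorphisms $\pi\to PU(n)$
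with finite image. Each of them determines $E$ up to tensoring with a line
bundle. So $S$ is covered by countably many points if $N=M_\xi$, and by
countably many orbits of $J(C)$ if $N=M$. This is impossible, since
$\dim M_\xi>0$ and $\dim M>g$. This proves (i).

The equation satisfied by $h$ is $\Lambda_CF+\Lambda_NF=0$. By (i),
$\Lambda_CF$ is not identically zero. Hence neither is $\Lambda_NF$, which
gives (ii). For the same reason $t^{-1}\Lambda_CF+\Lambda_NF\neq0$ when
$t\ne1$, which gives (iii).

\section{Families for which $h_0$ is Hermitian--Einstein}

For an arbitrary family the $\varphi_i$ need not span. Lemma 1.3 shows that
they commute with $\fh_s$ when $h_0$ is Hermitian--Einstein. We combine this
with the fact that they usually take their values in $\fh_s\otimes\mathbb C$.

\begin{lemma}
For any holomorphic family of stable bundles, there is a dense set of $s\in S$
at which all the values $\varphi_i(z)$ lie in $\fh_s\otimes\mathbb C$.
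\end{lemma}
\pf Restrict to an arbitrary small ball in $S$. A choice of unitary frame at a
base point of $C$ makes $\rho_s$ a smooth function of $s$. A compact Lie group
has only countably many conjugacy classes of closed subgroups. By Baire's
theorem there are therefore a closed subgroup $H$ and a non-empty open set $U$
such that $H_s$ is conjugate to $H$ for a dense set of $s\in U$. By
compactness of $PU(n)$, every $\rho_s$ with $s\in U$ can then be conjugated
into $H$.

Take $s\in U$ with $H_s$ conjugate to $H$; we may assume $H=H_s$, and we write
$\fh=\fh_s$. Let $\rho^{(t)}$ be the representations along a smooth path
through $s$, and write
$$\rho^{(t)}(\gamma)=\exp\big(t\,c(\gamma)+O(t^2)\big)\,\rho_s(\gamma),$$
where $c$ is a cocycle with values in $\mathfrak{su}(n)$. We claim that its
component $c^\perp$ in $\fh^\perp$ is a coboundary.

Choose $a_t\in PU(n)$ such that $a_t^{-1}\rho^{(t)}a_t$ takes values in $H$.
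Along a sequence $t\to0$ the $a_t$ converge to some $a$. Then
$a^{-1}Ha\subset H$, so $a$ normalises the compact group $H$. Replacing $a_t$
by $a_ta^{-1}$, we may assume that $a_t\to1$. After multiplying on the right by
an element of $H$, we have $a_t=\exp Y_t$ with $Y_t\in\fh^\perp$ and $Y_t\to0$.

The element $a_t^{-1}\rho^{(t)}(\gamma)a_t\,\rho_s(\gamma)^{-1}$ lies in $H$
and is close to $1$. Taking its logarithm and projecting to $\fh^\perp$ gives
$$t\,c^\perp(\gamma)=Y_t-\Ad\rho_s(\gamma)Y_t+O(t^2+|Y_t|^2)$$
for $\gamma$ in a finite generating set of $\pi$. Since $\rho_s$ is
irreducible, it fixes no non-zero element of $\mathfrak{su}(n)$. Hence
$Y_t=O(t)$. Dividing by $t$ and passing to a convergent subsequence proves the
claim.

Let $v$ be the real tangent vector of the path. The class of $c$ is
represented, up to sign, by the restriction of $\iota_vF$ to the slice. This is
$$\sum_i\big(v^i\varphi_i^*\,d\bar z-\bar v^i\varphi_i\,dz\big),$$
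which is harmonic by Lemma 1.2. The splitting $\fh\oplus\fh^\perp$ is flat and
orthogonal. So the $\fh^\perp$-component of this form is harmonic and exact,
and therefore zero. As $v$ is arbitrary, the lemma follows.

\begin{theorem}
Let $\ce$ be a holomorphic family of stable bundles on $C$ parametrised by a
connected Hermitian manifold $S$. The following are equivalent:
\begin{enumerate}
\item[(a)] $h_0$ is Hermitian--Einstein for the product metric on $C\times S$;
\item[(b)] there are a connected finite \'etale cover $p:C'\to C$ and a stable
bundle $V$ on $C'$ such that, for every $s$, we have
$E_s\cong p_*(V\otimes L)$ for some $L\in J(C')$.
\end{enumerate}
In particular (a) does not depend on the metrics of $C$ and $S$.
\end{theorem}
\pf Assume (a). Then $B=0$ by Proposition 1.4. By Lemmas 1.3 and 2.1, for a
dense set of $s$ the values of the $\varphi_i$ lie in the centre of
$\fh_s\otimes\mathbb C$. For these $s$, all the matrices $\varphi_i(z)$ and
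$\varphi_j(w)^*$, with $z,w\in\widetilde C$, commute with one another. By
continuity this holds for all $s$. Together with the identity they generate a
commutative $*$-algebra $\ca_s$ of $n\times n$ matrices, which is invariant
under $\Ad\rho_s$.

The dimension of $\ca_s$ is lower semicontinuous. On a small ball $U$ where it
is maximal, the algebra $\ca_s$ varies smoothly, and so do its minimal
idempotents. After a smooth unitary change of frame, $\ca_s$ is a fixed algebra
$\ca$. It consists of the matrices which are scalar on each summand of an
orthogonal decomposition
$$\mathbb C^n=W_1\oplus\cdots\oplus W_m .$$
The group $\pi$ permutes the $W_\alpha$ through $\rho_s$. The permutation
action is independent of $s\in U$, and is transitive since $\rho_s$ is
irreducible. Let $\pi'$ be the stabiliser of $W_1$ and $p:C'\to C$ the
corresponding cover. Then $E_s=p_*V_s$, where $V_s$ has projective monodromy
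$\sigma_s:\pi'\to PU(W_1)$. This representation is irreducible, so $V_s$ is
stable.

We show that $\sigma_s$ is constant up to conjugacy. Along a path in $U$, the
derivative $c$ of $\rho_s$ takes values in the subalgebra
$\mathfrak l\subset\mathfrak{su}(n)$ of block diagonal matrices. Its class in
$H^1(\pi,\mathfrak{su}(n))$ has a harmonic representative with values in $\ca$.
Since $\mathfrak l$ is a direct summand of the $\pi$-module $\mathfrak{su}(n)$,
the cocycle $c$ is cohomologous in $\mathfrak l$ to one with values in $\ca$.
Now $\ca$ acts on $W_1$ by scalars. So the derivative of $\sigma_s$ is the
coboundary of an element of $\mathfrak{su}(W_1)$. By irreducibility this
element is unique, and it varies smoothly along the path. Integrating it gives
a conjugation which makes $\sigma_s$ constant.

It follows that $V_s\cong V\otimes L_s$ on $U$, with $V$ fixed and
$L_s\in J(C')$. The bundles $p_*(V\otimes L)$ are all semistable, and they form
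a closed subvariety of the moduli space of semistable bundles. Its inverse
image in $S$ is analytic and contains $U$, so it is all of $S$. This proves
(b).

Conversely, assume (b). The pairs $(s,L)$ with $E_s\cong p_*(V\otimes L)$ form
an analytic set, which is proper and surjective over $S$. It has local
holomorphic sections over a dense open subset of $S$. At a point of this subset,
the Kodaira--Spencer classes lie in
$$H^1(C,p_*\co_{C'})\subset H^1(C,{\rm End}\,E_s).$$
The subbundle $p_*\co_{C'}$ is flat, and its fibres consist of normal
endomorphisms. The harmonic representatives take values in it, so
$[\varphi_i,\varphi_i^*]=0$ for each $i$. Thus $B=0$ on a dense set, hence
everywhere, and (a) follows from Proposition 1.4.

\begin{remark}\rm
If $S$ is a Riemann surface, condition (a) says that the $PU(n)$-connection of
$h_0$ is anti-self-dual on $C\times S$. Holomorphic curves in $M_\xi$ appear as
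limits of instantons when $C$ shrinks; see [DS]. Theorem 2.2 determines when
such a curve is already an instanton before the limit is taken.
\end{remark}

\section{Asymptotic description of the metric}

We need a general statement about products. The method, which is to correct a
formal solution of high order using a polynomial bound for the inverse of the
linearisation, is standard for adiabatic limits (compare [DS, F]).

Let $(X,\omega_X)$ and $(Y,\omega_Y)$ be compact connected K\"ahler manifolds.
Let $\ce$ be a bundle on $X\times Y$ which is stable on each $X\times\{y\}$,
and let $h_0$ be as in Lemma 1.1. For a trace-free $h_0$-Hermitian endomorphism
$u$, put
$$P_X(u)=e^{u/2}\,\sqrt{-1}\,\Lambda_X
\big(F+\bar\partial(e^{-u}\nabla^{1,0}e^u)\big)\,e^{-u/2},$$
and define $P_Y(u)$ in the same way. Both are trace-free and $h_0$-Hermitian.
The operator $P_X$ differentiates $u$ only along $X$, and $P_Y$ only along $Y$.
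The metric $h_0e^u$ is Hermitian--Einstein for $t\omega_X+\omega_Y$ exactly when
$$Q_t(u):=P_X(u)+tP_Y(u)=0 .\eqno(3)$$

We have $P_X(0)=0$. The derivatives of $P_X$ and $P_Y$ at $0$ are the operators
$$\Delta_X,\ \Delta_Y\ =\ -\tfrac12\,g^{a\bar b}
(\nabla_a\nabla_{\bar b}+\nabla_{\bar b}\nabla_a),$$
with indices running over $X$ and over $Y$ respectively. The operator
$\Delta_X$ is invertible on each slice, and its inverse preserves smooth
sections over $X\times Y$. Define $u^{(0)}=0$ and
$$u_j=-\Delta_X^{-1}\big(\mbox{coefficient of $t^j$ in }Q_t(u^{(j-1)})\big),
\qquad u^{(j)}=u^{(j-1)}+t^ju_j .\eqno(4)$$
By induction $Q_t(u^{(m)})=O(t^{m+1})$ in every $C^k$ norm.

\begin{proposition}
For small $t>0$, equation (3) has a unique solution $u(t)$. For all $m$ and
$k$,
$$\|u(t)-u^{(m)}\|_{C^k}=O(t^{m+1}).$$
\end{proposition}
\pf The bundle $\ce$ is simple, since it is simple on each slice and $Y$ is
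compact and connected. So a solution is unique if it exists [D].

Fix $m$, and let $L_t$ be the derivative of $Q_t$ at $u^{(m)}$. As
$u^{(m)}=O(t)$, we have
$$L_t=\Delta_X+t\Delta_Y+tR_X+t^2R_Y .$$
Here $R_X$ and $R_Y$ have order at most two and differentiate only along $X$
and $Y$ respectively. Their coefficients are bounded in $C^\infty$ as $t\to0$.
By compactness of $Y$, there is a uniform Poincar\'e inequality
$\|v\|\le c_1\|\nabla^Xv\|$ for the $L^2$ norms of trace-free $v$. Integrating
by parts, and absorbing the terms in $R_X$ and $R_Y$, we obtain for small $t$
$$\langle L_tv,v\rangle\ \ge\ c_2\big(\|v\|^2+\|\nabla^Xv\|^2
+t\|\nabla^Yv\|^2\big)\ \ge\ c_2t\,\|v\|_1^2 .$$
Here $\|\cdot\|_l$ is the Sobolev norm of order $l$ for a fixed metric, and
$c_2>0$. By the Lax--Milgram theorem $L_t$ is invertible, with
$\|v\|_1\le(c_2t)^{-1}\|L_tv\|_{-1}$.

Apply this estimate to covariant derivatives of $v$ of order $l$. Their
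commutators with $L_t$ have order at most $l+1$ and bounded coefficients. Hence
$$\|v\|_{l+1}\le c\,t^{-1}\big(\|L_tv\|_{l-1}+\|v\|_l\big),$$
and by induction
$$\|v\|_{l+2}\le c\,t^{-(l+2)}\|L_tv\|_l .\eqno(5)$$
The constants depend on $m$, but the exponent does not.

Take $l>\dim_{\mathbb R}(X\times Y)$ and write
$$Q_t(u^{(m)}+v)=Q_t(u^{(m)})+L_tv+N_t(v).$$
For $v$ and $w$ in the unit ball of $\|\cdot\|_{l+2}$ we have, uniformly in $t$,
$$\|N_t(v)-N_t(w)\|_l\le c\,(\|v\|_{l+2}+\|w\|_{l+2})\,\|v-w\|_{l+2}.$$
Suppose that $m+1>2(l+2)$. By (5), for small $t$ the map
$$v\longmapsto-L_t^{-1}\big(Q_t(u^{(m)})+N_t(v)\big)$$
is a contraction of a ball of radius $O(t^{m-l-1})$. Its fixed point gives a
solution of (3), which is smooth by elliptic regularity.

By uniqueness this solution is independent of $m$ and $l$, and
$$\|u(t)-u^{(m)}\|_{l+2}=O(t^{m-l-1}).$$
For given $m$ and $k$, choose $l$ large enough for Sobolev embedding into
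$C^k$, and apply this estimate with a sufficiently large $m'$ in place of $m$.
Since $u^{(m')}-u^{(m)}=O(t^{m+1})$, the proposition follows.

\medskip
We return to $\cu_\xi$, with a K\"ahler metric $\omega_M$ on $M_\xi$. The
restrictions of $\cu_\xi$ to the slices $\{x\}\times M_\xi$ are stable [LN].
Let $h_\infty$ be the metric given by Lemma 1.1 with $X=M_\xi$ and $S=C$. We
normalise all metrics to have the same determinant.

\begin{theorem}
Let $h_t$ be the Hermitian--Einstein metric on $\cu_\xi$ for
$t\omega_C+\omega_M$.
\begin{enumerate}
\item[(i)] As $t\to0$, we have $h_t\sim h_0\exp(\sum_{j\ge1}t^ju_j)$ in
$C^\infty$, where the $u_j$ are given by (4) and $u_1=\Delta^{-2}B$. The
curvature of $h_t$ along $C$ is
$$\sqrt{-1}\,\Lambda_CF(h_t)=t\,\Delta^{-1}B+O(t^2).$$
Neither $u_1$ nor $\Delta^{-1}B$ vanishes identically on $C\times\{E\}$ if $E$
has infinite projective monodromy. This excludes at most countably many $E$.
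\item[(ii)] As $t\to\infty$, we have
$h_t\sim h_\infty\exp(\sum_{j\ge1}t^{-j}u'_j)$ in $C^\infty$, where the $u'_j$
are given by (4) with the two factors interchanged.
\item[(iii)] The metrics $h_t$, together with $h_0$ and $h_\infty$, are
pairwise distinct.
\end{enumerate}
\end{theorem}
\pf For (i), apply Proposition 3.1 with $X=C$ and $Y=M_\xi$. In this case
$\Delta_X=\Delta$, and $P_Y(0)=-\Delta^{-1}B$ by Proposition 1.4. So (4) gives
$u_1=\Delta^{-2}B$, and (3) gives the formula for the curvature. The
non-vanishing is the second part of Proposition 1.4. The countability was noted
in the proof of Theorem 1.5.

For (ii), apply Proposition 3.1 with $X=M_\xi$ and $Y=C$ to the proportional
metric $t^{-1}\omega_M+\omega_C$.

For (iii), each of these metrics satisfies an equation
$a\Lambda_CF+b\Lambda_MF=0$, and the ratios $(a:b)$ are all different. If two
of the metrics agreed, both $\Lambda_CF$ and $\Lambda_MF$ would vanish. This
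contradicts Theorem 1.5.

\begin{thebibliography}{BGH}

\bibitem[BBN]{BBN} V. Balaji, L. Brambila Paz and P. E. Newstead, Stability of
the Poincar\'e bundle, Math. Nachr. 188 (1997), 5--15.

\bibitem[BGH]{BGH} I. Biswas, T. L. G\'omez and N. Hoffmann, Stability of the
Poincar\'e bundle, arXiv:1701.04649.

\bibitem[CR]{CR} I. Cheltsov and J. Ross, K-stability of moduli spaces of
rank-two bundles over curves, arXiv:2612.49442.

\bibitem[D]{D} S. K. Donaldson, Infinite determinants, stable bundles and
curvature, Duke Math. J. 54 (1987), 231--247.

\bibitem[DS]{DS} S. Dostoglou and D. A. Salamon, Self-dual instantons and
holomorphic curves, Ann. of Math. 139 (1994), 581--640.

\bibitem[F]{F} J. Fine, Constant scalar curvature K\"ahler metrics on fibred
complex surfaces, J. Differential Geom. 68 (2004), 397--432.

\bibitem[LN]{LN} H. Lange and P. E. Newstead, On Poincar\'e bundles of vector
bundles on curves, Manuscripta Math. 117 (2005), 173--181.

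\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, Stable and unitary vector
bundles on a compact Riemann surface, Ann. of Math. 82 (1965), 540--567.

\bibitem[ST]{ST} G. Schumacher and M. Toma, On the Petersson--Weil metric for
the moduli space of Hermite--Einstein bundles and its curvature, Math. Ann. 293
(1992), 101--107.

\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, On the existence of
Hermitian--Yang--Mills connections in stable vector bundles, Comm. Pure Appl.
Math. 39 (1986), S257--S293.

\bibitem[WW]{WW} J. Wang and X. Wen, Stability of representation cohomology
sheaves on moduli spaces of bundles, arXiv:2610.01481.

\bibitem[X]{X} Universal Einstein--Hermitian metrics, preprint,
arXiv:alg-geom/9610015.

\end{thebibliography}

\end{document}
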